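# A short proof of the Bychkov–Pawlaschyk theorem on Shilov boundaries of convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pawlaschyk, extending a theorem of Bychkov, determined the Shilov boundary of a bounded convex domain in $\mathbb C^N$ for $q$-holomorphic and $q$-plurisubharmonic functions. We prove his theorem directly from the definitions. One inclusion follows by choosing a maximum point of largest norm, and the other by separating a point from a compact convex set in $\mathbb R^{2N+1}$. The proof includes Bychkov's case $q=0$, applies to all compact convex sets, and shows that polynomials of degree two already determine the boundary.

## 1. Statement and background

Throughout, $0\le q<N$. A *$k$-ball* is an open Euclidean ball $B$ of positive radius in a complex affine $k$-plane of $\mathbb C^N$. We write $bB$ for its boundary in that plane. For an open set $U\subset\mathbb C^N$ we use the following classes, as in [P].

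* $\mathcal{PSH}_q(U)$ consists of the upper semicontinuous functions $u:U\to[-\infty,\infty)$ with this property: if $B\Subset U$ is a $(q+1)$-ball, $h$ is pluriharmonic near $\overline B$ in the plane of $B$, and $u\le h$ on $bB$, then $u\le h$ on $B$.
* $\mathcal O_q(U)$ consists of the functions $f\in C^2(U,\mathbb C)$ with $\bar\partial f\wedge(\partial\bar\partial f)^q=0$.
* $\mathcal O_q^\pi(U)$ consists of the functions $f\in C^2(U,\mathbb C)$ that are holomorphic along all translates of some complex subspace of codimension $q$. The subspace may depend on $f$.

For compact $K$, the classes $\mathcal{PSH}_q(K)$, $\mathcal O_q(K)$ and $\mathcal O^\pi_q(K)$ consist of the restrictions to $K$ of such functions defined near $K$. It is standard (see [Ba], [HM]) that

$$\mathcal O_q^\pi\subset\mathcal O_q,\qquad \log|\mathcal O_q|\subset\mathcal{PSH}_q. \tag{1}$$

For completeness, we prove (1) in the appendix.

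A set $S\subset K$ is a *boundary* for a family $\mathcal A$ of upper semicontinuous functions on $K$ if every member of $\mathcal A$ attains its maximum over $K$ at a point of $S$. The *Shilov boundary* $\check S_{\mathcal A}$ is the intersection of all closed boundaries. For families of complex-valued functions $f$, these terms refer to the functions $\log|f|$.

Let $D$ be a bounded convex domain. A point of $bD$ is *$k$-complex* if it is the centre of a $k$-ball contained in $bD$. Let $\Gamma_k(\overline D)$ be the interior, relative to $bD$, of the set of $k$-complex points.

**Theorem 1** (Pawlaschyk). *For every bounded convex domain $D\subset\mathbb C^N$,*

$$\check S_{\mathcal O_q^\pi(\overline D)}=\check S_{\mathcal O_q(\overline D)}=\check S_{\mathcal{PSH}_q(\overline D)}=bD\setminus\Gamma_{q+1}(\overline D).$$

This is [P, Theorem 6.19] for $q\le N-2$. For $q=N-1$ we have $\Gamma_N=\emptyset$, and it is [P, Corollary 6.16].

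### Previous work

Bychkov [By] described the classical Shilov boundary of a convex domain. Arenson [A] identified the Choquet boundary of the polynomial algebra on a compact convex set with the set of its complex extreme points, also in infinite dimensions. Tiba [T] recovered the classical description for balanced convex domains using Monge–Ampère currents. These results concern $q=0$.

The only proof for general $q$ that I know is Pawlaschyk's. It uses:

1. an existence theorem for Shilov boundaries of families of semicontinuous functions [P, Theorem 1.10];
2. a Bishop-type theorem on the density of peak points [P, Theorem 3.10 and Proposition 5.1];
3. Słodkowski's maximum principle on analytic sets [Sło];
4. Bychkov's analysis of chains of faces, and his result that a boundary point which is not $1$-complex lies in the classical Shilov boundary [By, Lemma 2.5 and Proposition 2.6];
5. a comparison with Shilov boundaries of slices, proved by holomorphic extension to Stein neighbourhoods [P, Proposition 5.3].

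### What is new

The proof below uses none of these five ingredients. Its only tools beyond calculus and linear algebra are two facts about $\mathbb R^n$: the convex hull of a compact set is compact, and a point outside a compact convex set can be strictly separated from it by a hyperplane.

It also gives a stronger statement. For a compact convex set $K\subset\mathbb C^N$, put

$$E_q(K)=\{p\in K:\ p\text{ is not the centre of a }(q+1)\text{-ball contained in }K\}.$$

Let $\mathcal Q_q$ be the set of polynomials in $z,\bar z$ of degree at most two that belong to $\mathcal O_q^\pi(\mathbb C^N)$.

**Theorem 2.** *Let $K\subset\mathbb C^N$ be nonempty, compact and convex. Let $\mathcal A$ be any family of functions on $K$ with*

$$\log|\mathcal Q_q|\subset\mathcal A\subset\mathcal{PSH}_q(K).$$

*A closed set $S\subset K$ is a boundary for $\mathcal A$ if and only if it contains $E_q(K)$. In particular, $\check S_{\mathcal A}=\overline{E_q(K)}$, and this set is itself a boundary.*

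Several ingredients have precedents. The complex part of the smallest face through a point is the invariant used in [By] and [P]. Choosing a farthest point is a classical way to find extreme points. Quadratic functions on totally real subspaces are a standard tool: Tiba [T, proof of Theorem 2] combines them with Jensen measures and positive currents, and Slapar [Sla] uses them for polynomial convexity with degree bounds. The main simplification here is the separation argument in Lemma 4, which treats all $q$ at once and needs no peak function.

## 2. The proof

In both lemmas, $K\subset\mathbb C^N$ is nonempty, compact and convex.

**Lemma 3.** *Every $u\in\mathcal{PSH}_q(K)$ attains its maximum at a point of $E_q(K)$.*

*Proof.* If $u\equiv-\infty$ on $K$, replace $u$ by $0$. So assume that $m=\max_Ku$ is finite. Choose a point $p$ of largest Euclidean norm in the compact set $\{z\in K:u(z)=m\}$, and put $\ell(z)=\operatorname{Re}\langle z-p,p\rangle$. Since

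$$|z|^2=|p|^2+2\ell(z)+|z-p|^2,$$

we have $u(z)<m$ whenever $z\in K\setminus\{p\}$ and $\ell(z)\ge0$.

Suppose that $p$ is the centre of a $(q+1)$-ball $B\subset K$. The maximum of $u$ on the compact set $bB\cap\{\ell\ge0\}$ is less than $m$. Hence $u+\varepsilon\ell<m$ on that set for some $\varepsilon>0$. The same inequality holds on the rest of $bB$, where $\ell<0$.

By upper semicontinuity there is a real number $c<m$ with $u\le c-\varepsilon\ell$ on $bB$. The affine function $c-\varepsilon\ell$ is pluriharmonic, so the definition of $\mathcal{PSH}_q$ gives $m=u(p)\le c$, a contradiction. Thus $p\in E_q(K)$. ∎

**Lemma 4.** *Let $p\in E_q(K)$, and let $S\subset K\setminus\{p\}$ be compact. There is $f\in\mathcal Q_q$ with $f(p)=1$ and $|f|<1$ on $S$.*

*Proof.* We may assume that $p=0$ and $S\neq\emptyset$. The set $C=\{tz:t\ge0,\ z\in K\}$ is a convex cone, so $V=C\cap(-C)$ is a real linear subspace.

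For a real basis $(v_j)$ of $V$ and small $\delta>0$, the set $K$ contains the points $\pm\delta v_j$ and hence their convex hull. So $K$ contains a neighbourhood of $0$ in $V$. Because $0\in E_q(K)$, the complex subspace $V\cap iV$ has dimension at most $q$. We can therefore choose complex linear coordinates in which

$$V\subset\mathbb C^q\times\mathbb R^{N-q}.$$

(To see this, write $V=W\oplus R$ over $\mathbb R$, with $W=V\cap iV$. Then $V\cap iR=\{0\}$, so the sum $W\oplus R\oplus iR$ is direct. Take a complex basis of $W$, follow it by a real basis of $R$, and extend to a complex basis of $\mathbb C^N$.)

In these coordinates the polynomial

$$Q(z)=|z_1|^2+\dots+|z_q|^2+z_{q+1}^2+\dots+z_N^2$$

is real and positive on $V\setminus\{0\}$.

We claim that the origin is not in the convex hull of the compact set

$$G=\{(z,\operatorname{Re}Q(z)):z\in S\}\subset\mathbb C^N\times\mathbb R.$$

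Otherwise there are finitely many points $a_j\in S$ and weights $t_j>0$, with sum $1$, such that

$$\sum_jt_ja_j=0,\qquad\sum_jt_j\operatorname{Re}Q(a_j)=0.$$

The first equation gives $-a_j=\sum_{k\ne j}(t_k/t_j)\,a_k\in C$. Thus every $a_j$ lies in $V\setminus\{0\}$, and so $Q(a_j)>0$. This contradicts the second equation and proves the claim.

By separation, some real linear functional is strictly negative on $G$. That is, there are a complex linear form $\lambda$ and a real number $c$ such that $P=\lambda+cQ$ satisfies $\operatorname{Re}P<0$ on $S$.

Put $f=1+\varepsilon P$. This polynomial is holomorphic in $z_{q+1},\dots,z_N$, so it belongs to $\mathcal Q_q$. Also $f(0)=1$. Since $S$ is compact, for small $\varepsilon>0$ we have

$$|f|^2=1+2\varepsilon\operatorname{Re}P+\varepsilon^2|P|^2<1\quad\text{on }S.\qquad∎$$

**Proof of Theorem 2.** By Lemma 3, a set containing $E_q(K)$ is a boundary. By Lemma 4, a closed set omitting a point of $E_q(K)$ is not. ∎

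**Proof of Theorem 1.** Let $K=\overline D$. By (1) and Theorem 2, all three Shilov boundaries equal $\overline{E_q(K)}$. Since $q<N$, we have $E_q(K)\subset bD$.

A ball $B\subset K$ centred at $p\in bD$ lies entirely in $bD$. Indeed, if $p+v\in B\cap D$, then $p$ would be the midpoint of $p+v\in D$ and $p-v\in\overline D$, and so would lie in $D$.

Hence $bD\setminus E_q(K)$ is exactly the set of $(q+1)$-complex points. Its interior in $bD$ is $\Gamma_{q+1}(\overline D)$. Taking complements gives $\overline{E_q(K)}=bD\setminus\Gamma_{q+1}(\overline D)$. ∎

## 3. Remarks

**The definition of $k$-complex points.** We used the form stated in [P, Remark 6.13]. The initial definition in [P] starts from $\overline D$ and repeatedly intersects the current face with its supporting hyperplanes at $p$, until $p$ lies in the relative interior of the resulting set $F_p\subset bD$. It then calls $p$ $k$-complex if the affine hull of $F_p$ contains a complex $k$-plane through $p$.

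The two forms agree. Such a plane contains a $k$-ball centred at $p$ and lying in $F_p$. Conversely, a ball in $\overline D$ centred at $p$ survives each intersection, because it is symmetric about $p$. It therefore lies in $F_p$.

**Degree two is optimal.** A polynomial of degree at most one in $z,\bar z$ has convex modulus. So the vertices of the cube $K=[-1,1]^{2N}\subset\mathbb C^N$ form a closed boundary for all such polynomials. But $E_q(K)$ also contains the midpoints of the edges, for every $q$.

**Functions continuous up to the boundary.** Theorem 1 also holds for the three classes $\mathcal O_q^\pi(D)\cap C(\overline D)$, $\mathcal O_q(D)\cap C(\overline D)$ and $\mathcal{PSH}_q(D)\cap C(\overline D)$. Assume $0\in D$. Each function $\varphi$ in these classes is the uniform limit on $\overline D$, as $r\uparrow1$, of the functions $\varphi(rz)$, which belong to the corresponding class near $\overline D$. So $\overline{E_q(\overline D)}$ is still a boundary, and by Lemma 4 it is the smallest closed one.

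## Appendix. Proof of the standard inclusions (1)

Let $f\in\mathcal O_q^\pi(U)$, and choose linear coordinates in which $f$ is holomorphic in $z_{q+1},\dots,z_N$. The form $\bar\partial f\wedge(\partial\bar\partial f)^q$ has antiholomorphic degree $q+1$, but the only antiholomorphic differentials occurring in it are $d\bar z_1,\dots,d\bar z_q$. It therefore vanishes, and $f\in\mathcal O_q(U)$.

Now let $f\in\mathcal O_q(U)$ and $u=\log|f|$. Suppose that $u\notin\mathcal{PSH}_q(U)$. Then there are a $(q+1)$-ball $B\Subset U$ and a pluriharmonic $h$ such that $u\le h$ on $bB$ but $u>h$ somewhere in $B$. Restrict everything to the plane of $B$, with affine coordinates $w\in\mathbb C^{q+1}$. The equation for $f$ is preserved under this restriction.

For small $\varepsilon>0$, the function $u-h+\varepsilon|w|^2$ attains its maximum over $\overline B$ at a point $a\in B$. At that point $f(a)\ne0$, and the complex Hessian $(u_{j\bar k}(a))$ is negative definite.

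Let $g$ be a branch of $\log f$ near $a$. The matrix $H=(g_{j\bar k}(a))$ has Hermitian part $\frac12(H+H^*)=(u_{j\bar k}(a))$. Thus $\operatorname{Re}(v^*Hv)<0$ for all $v\neq0$, and $H$ is invertible.

On the other hand, near $a$ we have

$$\alpha:=\bar\partial g\wedge(\partial\bar\partial g)^q=f^{-q-1}\,\bar\partial f\wedge(\partial\bar\partial f)^q=0.$$

The identity $d\alpha=(\partial\bar\partial g)^{q+1}$ is immediate for smooth $g$. By mollification it holds in the sense of distributions for $g\in C^2$. Hence the continuous form $(\partial\bar\partial g)^{q+1}$ vanishes. In dimension $q+1$ this says that $\det H=0$, a contradiction. ∎
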